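\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcounter{claim}[theorem]
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent(\arabic{claim})\ \itshape}{\par\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathcal{C}}

\title{On finding two induced disjoint paths, with and without prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hereditary class of triangle-free graphs in which it is NP-complete to link two given pairs of vertices by induced disjoint paths, while the same problem with the pairing left free is solvable in polynomial time. We also prove that both problems are NP-complete for intersection graphs of horizontal and vertical segments. This answers two questions of Aboulker, Bonnet, Picavet and Trotignon.

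\noindent{\bf AMS Classification:} 05C38, 05C62, 05C85
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, with no loops or parallel edges. A class is \emph{hereditary} if it is closed under taking induced subgraphs. Two sets of vertices \emph{touch} if they intersect or some edge joins them, and are \emph{anticomplete} otherwise. A \emph{linkage} is a family of pairwise anticomplete induced paths. In the \emph{$k$-linkage problem} (also known as \textsc{Induced $k$-Disjoint Paths}) we are given a graph and $k$ pairs of vertices, and we ask for a linkage whose paths join these pairs. In the \emph{$k$-flow problem} (\textsc{Induced Disjoint $S$--$T$ Paths}) we are given a graph and disjoint sets $S,T$ of $k$ vertices each, and we ask for a linkage of $k$ paths from $S$ to $T$. The given vertices are the \emph{terminals}.

Both problems are NP-complete for $k=2$ \cite{bienstock,fellows}. For fixed $k$, the linkage problem is polynomial for planar graphs \cite{kk}, claw-free graphs \cite{fklp}, graphs given with a decomposition of bounded mim-width \cite{jkt} and (theta, wheel)-free graphs \cite{rtv}. So is the flow problem, which reduces to $k!$ linkage problems. Aboulker, Bonnet, Picavet and Trotignon \cite{abpt} proved that both problems are NP-complete for string graphs when $k=2$. They observed that the known algorithms solve the linkage problem, while the known hardness proofs already apply to the flow problem. They asked the following two questions, and singled out the case $k=2$ of the first.

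\begin{question}\label{q1}
Is there a hereditary class in which the $k$-linkage problem is NP-complete and the $k$-flow problem is polynomial?
\end{question}

\begin{question}\label{q2}
What is the complexity of the $k$-linkage problem for 1-string graphs, and for intersection graphs of segments?
\end{question}

For ordinary disjoint paths in digraphs, a gap as in Question~\ref{q1} is classical, by Menger's theorem and \cite{fhw}. The difficulty here is heredity: by deleting vertices from a hard linkage instance, one may destroy the unwanted pairing and keep the hardness. We show that this can be prevented for $k=2$ (see Theorems~\ref{th:hard} and~\ref{th:easy}). We do not treat Question~\ref{q1} for $k\geq 3$. We also answer Question~\ref{q2} for all $k\geq 2$ (see Theorem~\ref{th:seg}).

Our approach to Question~\ref{q1} loosely resembles the method of Trotignon and Vu\v{s}kovi\'c \cite{tv} for triangle-free graphs with no induced subdivision of $K_4$. They show that a short connection between two sectors of a wheel would let the rim skip a spoke. An extremal wheel therefore has no short connection, and a star at its center separates the sectors. We consider two paths that pass many times through one column of our graphs. A short connection lets the paths skip these passages, and then a double star (a set dominated by one of its edges) restricts them so much that they can be found by dynamic programming. When there is no short connection, their behavior in the column is forced. A short connection may exchange the ends of the paths, which is why it helps only for flows. No theorem of \cite{tv} is used.

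Two ideas are borrowed. Rows that run through columns carrying complete bipartite graphs were used by Bonnet and Chang \cite{bc} for the stable set problem, and were named loom grids in \cite{cmpr}. What we add is the splitting of each column into two classes, and two guard rows. Forcing two paths to travel side by side, as we do for segments, is the mechanism of \cite{abpt}.

The class is defined in Section~\ref{sec:class}, where we prove that its linkage problem is hard. Section~\ref{sec:thin} deals with the linkages that dynamic programming can find. The flow problem is solved in Section~\ref{sec:flow}. Section~\ref{sec:seg}, which is independent of the others, is about segments.

\section{Guarded looms}
\label{sec:class}

Let $n\geq 1$, and let $m\geq 2$ be even. We use $3m$ \emph{ordinary} indices $(i,j)$, where $1\leq i\leq m$ and $1\leq j\leq 3$, and two \emph{guard} indices $g_1,g_2$. We build a graph in three steps.

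\begin{itemize}
\item For each index $r$, take vertices $w_{r,0},\dots,w_{r,n}$, called \emph{stations}. For each $c\in\{1,\dots,n\}$ and each \emph{sign} $\sigma\in\{+,-\}$, add a path $w_{r,c-1}\,a\,b\,w_{r,c}$, where $a$ and $b$ are new vertices. We call $a$ a \emph{left port} and $b$ a \emph{right port}. Both have sign $\sigma$.
\item Add vertices $z_0,\dots,z_m$ and $z^*$, called \emph{junctions}. For $r=(i,j)$, join $w_{r,0}$ to the one of $z_{i-1},z_i$ whose subscript is even, and join $w_{r,n}$ to the other. Join $z^*$ to $w_{g_1,n}$ and $w_{g_2,n}$.
\item Subdivide every edge twice.
\end{itemize}

The resulting graph is the \emph{frame}. It has treewidth at most~2. It has two components, one for the ordinary indices and one for the guard indices. Deleting the junctions leaves one component for each index $r$, called \emph{row $r$}. A subdivided path $w_{r,c-1}\,a\,b\,w_{r,c}$ is a \emph{track} of sign $\sigma$ in column $c$, and \emph{column $c$} is the set of interior vertices of all these tracks.

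Every vertex outside column $c$ is to its left or to its right. On the left are the stations $w_{r,h}$ with $h<c$, the earlier columns, the junctions $z_i$ with $i$ even, and the vertices that subdivide the edges at these junctions. The other vertices are on the right.

Each port receives a \emph{color} according to the following table.
\[
\begin{array}{l|cccc}
 & \text{left},\,+ & \text{right},\,+ & \text{left},\,- & \text{right},\,-\\ \hline
\text{ordinary row} & 1&2&2&1\\
\text{row } g_1 & 1&2&1&2\\
\text{row } g_2 & 2&1&2&1
\end{array}
\]
So every track has one port of each color. A \emph{class} is the set of all ports of one color in one column. The \emph{guarded loom} $L_{n,m}$ is obtained from the frame by joining every two ports that are in the same class and have opposite signs. The new edges are called \emph{jumps}. Thus a class induces a complete bipartite graph, and is a double star around each of its jumps.

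Let $\C$ be the class of all graphs isomorphic to an induced subgraph of a guarded loom. It is hereditary and its graphs are triangle-free. In proofs, we view each $G\in\C$ as a subgraph of a fixed guarded loom. Our algorithms are not given this embedding. A track \emph{of $G$} is a track all of whose vertices are in $G$.

\begin{lemma}\label{l:basic}
The following hold in every column $c$.
\begin{itemize}
\item[(i)] A port has a neighbor on every track of the opposite sign.
\item[(ii)] A jump touches every port of its class, and so it touches every track.
\item[(iii)] A path with vertices on both sides of column $c$ contains a track or a jump of column $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) hold because every track meets both classes and every jump has ends of both signs. For (iii), no edge joins the two sides, so some subpath has its ends on opposite sides and its interior in the column. If this subpath uses no jump, it is a track.
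\end{proof}

\begin{lemma}\label{l:three}
If three paths of a linkage have vertices on both sides of column $c$, then the linkage contains no jump of column $c$.
\end{lemma}

\begin{proof}
Suppose that a path $Z$ of the linkage contains such a jump. Two of the three paths differ from $Z$. By Lemma~\ref{l:basic}(ii) they contain no track of column $c$, so by (iii) each contains a jump of column $c$. We now have three pairwise anticomplete jumps in two classes, contrary to (ii).
\end{proof}

\begin{theorem}\label{th:hard}
The 2-linkage problem is NP-complete for $\C$.
\end{theorem}

\begin{proof}
The problem is in NP. Consider an instance of 3-SAT with variables $x_1,\dots,x_n$ and $m$ clauses of three literals each. By repeating a clause we may assume that $m$ is even. We read $+$ as true and $-$ as false. We obtain $G$ from $L_{n,m}$ as follows: if the $j$-th literal of the $i$-th clause is on the variable $x_c$, we delete the two ports of row $(i,j)$ in column $c$ whose sign makes this literal false. We ask for a linkage made of a path $P$ from $w_{g_1,0}$ to $w_{g_2,0}$ and a path $Q$ from $z_0$ to $z_m$.

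Suppose that the signs $\sigma_1,\dots,\sigma_n$ satisfy the formula. Let $P$ run through the two guard rows. Let $Q$ run, for each $i$, through a row $(i,j)$ whose literal is true. In column $c$ we always use the track of sign $\sigma_c$. No jump has both ends in $P\cup Q$, so we have a linkage.

Conversely, let $P,Q$ be a linkage with the required ends.

\begin{claim}\label{c:nojump}
Neither $P$ nor $Q$ contains a jump.
\end{claim}

Otherwise, let $c$ be the first column in which one of them contains a jump. Starting from $w_{g_1,0}$, the path $P$ can leave row $g_1$, or use a jump, only after reaching a left port of row $g_1$ in column $c$. In the same way, starting from its other end, it reaches a left port of row $g_2$ in column $c$. So $P$ meets both classes of column $c$. By Lemma~\ref{l:basic}(ii), $Q$ contains no jump of column $c$, and hence $P$ contains one.

The path $Q$ has a vertex to the right of column $c$. Indeed, either it contains a jump, which must be in a later column, or it is a path of the frame and goes through $z_1$. By Lemma~\ref{l:basic}(iii), $Q$ contains a track of column $c$. This track touches the jump of $P$, a contradiction. So (\ref{c:nojump}) holds.

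\medskip
By (\ref{c:nojump}), $P$ contains a track of row $g_1$ in every column $c$. Let $\sigma_c$ be its sign. Also, for every $i$, the path $Q$ runs through some row $(i,j)$. By Lemma~\ref{l:basic}(i), it uses there the track of sign $\sigma_c$ in every column $c$. Hence the $j$-th literal of the $i$-th clause is true under $\sigma_1,\dots,\sigma_n$.
\end{proof}

\section{Thin linkages}
\label{sec:thin}

The \emph{blobs} of a graph $G$ are the components of the spanning subgraph formed by the edges that have an end of degree at least~3. They are computed from $G$ alone. Suppose that $G\in\C$. An edge between two subdivision vertices lies in no blob. Hence every blob is of one of the following types:
\begin{itemize}
\item a subset of a class, together with some subdivision vertices adjacent to it;
\item a station or a junction, together with some of its at most six neighbors;
\item a single subdivision vertex.
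\end{itemize}

A linkage is \emph{thin} if it has at most 800 vertices in each blob. We make no attempt to optimize constants.

\begin{lemma}\label{l:ports}
Let $G\in\C$. A linkage of $G$ with at most 16 paths and at most 250 ports in each column is thin. If $G$ has no jump, then all its linkages are thin.
\end{lemma}

\begin{proof}
Only blobs of the first type can have more than seven vertices, and they cannot when $G$ has no jump. In such a blob, the linkage has at most 250 ports and at most 500 subdivision vertices adjacent to these ports. Each of its other vertices in the blob has degree at most~1 in the linkage, so there are at most 32 of them.
\end{proof}

\begin{lemma}\label{l:tw}
If $G\in\C$, then the graph obtained from $G$ by contracting each blob has treewidth at most 18.
\end{lemma}

\begin{proof}
Call a class \emph{active} if it contains a jump of $G$, and a column active if it has an active class. Suppose that an active class has at least five vertices in $G$. Then three of them have the same sign, so those of the other sign have degree at least~3, and the class lies in one blob. Hence every active class meets at most four blobs. For an active column $c$, let $A_c$ be the set of blobs that meet its active classes. We have $|A_c|\leq 8$, and these blobs lie in column $c$.

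Let $G_0$ be obtained from $G$ by deleting the blobs of all the sets $A_c$. It is a subgraph of the frame, so it still has treewidth at most~2 after its blobs are contracted. It contains no track and no jump of an active column. By Lemma~\ref{l:basic}(iii), each of its components therefore has neighbors in at most two sets $A_c$, and if there are two, they belong to consecutive active columns.

Form a path of bags $A_c\cup A_{c'}$, one for each pair of consecutive active columns. (If at most one column is active, use a single bag.) For each component of $G_0$, choose a bag $B$ of the path that contains all the blobs adjacent to it. Take a tree decomposition of width at most~2 of the contracted component, add $B$ to each of its bags, and attach it to $B$. Every bag has size at most 19.
\end{proof}

\begin{lemma}\label{l:dp}
There is a polynomial-time algorithm that, given $G\in\C$ and at most 16 pairs of vertices, either outputs a linkage joining these pairs or correctly reports that no thin linkage joins them.
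\end{lemma}

\begin{proof}
By Lemma~\ref{l:tw} and \cite{bodlaender}, we can compute a tree decomposition of $G$ in which every bag is a union of at most 19 blobs. A thin linkage has at most $19\cdot 800$ vertices in each bag. We run the usual dynamic programming for induced paths, keeping only the partial solutions that respect this bound. The state of a partial solution consists of its vertices in the current bag, their degrees in the part already processed, and the way this part connects them to each other and to the terminals. There are polynomially many states for each bag.
\end{proof}

\begin{lemma}\label{l:jump}
Let $G\in\C$. Every linkage of two paths of $G$ that contains a jump is thin.
\end{lemma}

\begin{proof}
Let $F$ be the union of the two paths. Call a class \emph{mixed} if it contains a jump of $F$, and a column mixed if it has a mixed class. Since $F$ is an induced subgraph of maximum degree at most~2, it has at most four vertices in a mixed class.

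Fix a column $c$. Let $J$ consist of the nearest mixed column to the left of $c$, the nearest one to its right, and $c$ itself if it is mixed, as far as these exist. Note that $J\neq\emptyset$. Let $M$ be the set of vertices of $F$ in the mixed classes of the columns of $J$. Then $|M|\leq 24$, and $F\sm M$ has at most 26 components.

Let $D$ be a component of $F\sm M$ that meets column $c$. It contains no track and no jump of a column of $J$. By Lemma~\ref{l:basic}(iii), it does not have vertices on both sides of such a column, so it reaches no mixed column outside $J$. Hence $D$ is a path of the frame. A path of the frame between two junctions contains a track of every column, so $D$ contains at most one junction. It follows that $D$ meets at most two rows, and has at most eight ports in column $c$.

So $F$ has at most $24+26\cdot 8=232$ ports in column $c$, and Lemma~\ref{l:ports} applies.
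\end{proof}

\section{The flow problem}
\label{sec:flow}

In this section we fix $G\in\C$ and disjoint sets $S,T$ of two vertices each. A \emph{solution} is a linkage of two paths from $S$ to $T$. We orient its paths from $S$ to $T$.

\subsection*{Short connections}

Let $P,Q$ be a solution with no jump, and let $c$ be a column that contains no terminal. Then $P$ and $Q$ meet column $c$ in interiors of whole tracks. The first and the last of these tracks on $P$, and the first and the last on $Q$, are the \emph{extreme} tracks of column $c$. There are at most four of them. A row is \emph{free} in column $c$ if both its tracks in this column are tracks of $G$.

\begin{lemma}\label{l:short}
Let $P,Q$ be a solution with no jump, and let $c$ be a column with no terminal in which $P\cup Q$ contains at least three tracks. If the rows of all the extreme tracks are free in column $c$, then some solution contains a jump.
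\end{lemma}

\begin{proof}
If $P$ meets column $c$, let $P^-$ be the subpath of $P$ from $S$ to the first vertex of its first track in column $c$. Let $P^+$ be the subpath from the last vertex of its last track in column $c$ to $T$. Define $Q^-$ and $Q^+$ likewise. We call these subpaths \emph{halves}. They are pairwise anticomplete and avoid column $c$.

Each half has a station next to column $c$ as its non-terminal end. Its row is free, so the half can be prolonged along either track of the row up to the first port. We say that the half \emph{reaches} these two ports and their colors. By the table, a half in an ordinary row reaches both colors, and a half in a guard row reaches one.

\begin{claim}\label{c:conn}
Each class of column $c$ induces a connected subgraph of $G$.
\end{claim}

The two tracks of a row have the same ends, so $P\cup Q$ contains at most one track of each row in column $c$. One of its three tracks is therefore in an ordinary row. The path containing this track lies in the ordinary component of the frame, so some ordinary row is free in column $c$. This row gives ports of both signs to each class, and (\ref{c:conn}) follows.

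\begin{claim}\label{c:pairs}
The halves can be split into pairs, each with one half starting in $S$ and one ending in $T$, and the pairs can be given distinct colors so that every half reaches the color of its pair.
\end{claim}

If all halves are in ordinary rows, give color 1 to $\{P^-,P^+\}$ and color 2 to $\{Q^-,Q^+\}$, whenever these pairs are defined. Otherwise, by symmetry, $P$ has a track in a guard row. As we saw, the halves of $Q$ then exist and are in ordinary rows. If $P$ has one track in column $c$, its halves end on opposite sides of the column in the same guard row. If it has two, it goes through $z^*$ between them, so its halves end on the left of the column, one in each guard row. In both cases, the table shows that $P^-$ and $P^+$ reach different colors. Give the color reached by $P^-$ to $\{P^-,Q^+\}$, and the other color to $\{Q^-,P^+\}$. So (\ref{c:pairs}) holds.

\medskip
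For each pair, prolong its two halves to ports of its color. These ports are distinct, and by (\ref{c:conn}) we can join them by a shortest path inside their class. This \emph{short connection} yields an induced path from $S$ to $T$ that contains a jump. If one of $P,Q$ avoids column $c$, we keep it as it is.

It remains to check that the two paths are anticomplete. Outside column $c$, they are contained in $P\cup Q$ and use anticomplete parts of it. In column $c$, they use ports of different colors, so no jump joins them. Every other vertex that they use in column $c$ is a subdivision vertex between a station and a port of its own path, and both its neighbors are on that path. Hence they form a solution.
\end{proof}

\subsection*{Finding the signs}

\begin{theorem}\label{th:easy}
The 2-flow problem is solvable in polynomial time for $\C$.
\end{theorem}

\begin{proof}
To \emph{test} a graph of $\C$ that contains $S\cup T$ means to run the algorithm of Lemma~\ref{l:dp} on it for both pairings of $S$ with $T$. A test succeeds whenever the graph has a thin solution. Our algorithm is as follows.

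\begin{enumerate}
\item Test $G$.
\item For every set $X$ of at most 36 vertices, and every list of at least 3 and at most 16 pairs of vertices of $G\sm X$, run the algorithm of Lemma~\ref{l:dp} on $G\sm X$ with this list. If it outputs a linkage, let $D$ be the set of vertices of $G$ that have a neighbor on each of its first three paths, and test $G\sm D$.
\end{enumerate}

We answer yes if and only if some test produces a solution. The running time is polynomial and a positive answer is correct. Suppose now that $G$ has a solution $P,Q$. We may assume that no solution is thin, for otherwise Step~1 succeeds. By Lemma~\ref{l:jump}, no solution contains a jump.

The \emph{pieces} of $P$ or $Q$ are the subpaths left when its junctions are deleted. Each piece lies in one row, so it has at most four ports in a column. Since $P,Q$ is not thin, by Lemma~\ref{l:ports} we may assume that $P$ has at least five pieces. A piece that is neither first nor last on its path lies between two junctions, so it contains a track of every column. In particular, this holds for the second, third and fourth pieces of $P$.

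For each $c$, let $\sigma_c$ be the sign of the track of the second piece of $P$ in column $c$. As $P\cup Q$ is an induced subgraph with no jump, Lemma~\ref{l:basic}(i) shows that all its ports in column $c$ have sign $\sigma_c$.

Consider the first four and the last four pieces of each of $P$ and $Q$. From each of them that contains a track, keep the subpath between its first and last stations. We obtain a linkage $Z_1,\dots,Z_h$ with $h\leq 16$, numbered so that $Z_1,Z_2,Z_3$ come from the second, third and fourth pieces of $P$. Let $r_i$ be the row of $Z_i$. For $i\leq 3$, the ends of $Z_i$ are $w_{r_i,0}$ and $w_{r_i,n}$, so $r_1,r_2,r_3$ are distinct.

Let $X$ consist of the junctions of $G$ adjacent to the rows $r_1,\dots,r_h$ and, for each column $c$ that contains a terminal, of a port of sign opposite to $\sigma_c$ in row $r_1$, if $G$ has one. Then $|X|\leq 36$, and $X$ avoids the paths $Z_i$.

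\begin{claim}\label{c:forced}
For every column $c$, some $Z_i$ contains a track of column $c$ that is the only track of $G\sm X$ in row $r_i$ and column $c$.
\end{claim}

If column $c$ contains a terminal, take $i=1$. Otherwise, since no solution contains a jump, Lemma~\ref{l:short} gives an extreme track whose row is not free in column $c$. The second piece of a path is either its last piece or has a track in every column. So the first track of a path in column $c$ lies in one of its first two pieces. Likewise, the last track lies in one of its last two pieces. Hence every extreme track lies in some $Z_i$, and (\ref{c:forced}) follows.

\medskip
Consider the iteration of Step~2 with this set $X$ and with the ends of $Z_1,\dots,Z_h$ as the list. By Lemma~\ref{l:ports}, these paths form a thin linkage of $G\sm X$. So the iteration outputs a linkage $Z'_1,\dots,Z'_h$ with the same ends.

\begin{claim}\label{c:signs}
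Each $Z'_i$ lies in row $r_i$, and all its ports in column $c$ have sign $\sigma_c$.
\end{claim}

The paths $Z'_1,Z'_2,Z'_3$ have ends on both sides of every column. By Lemma~\ref{l:three}, the linkage contains no jump. As $X$ contains the junctions adjacent to row $r_i$, the path $Z'_i$ stays in this row. It therefore contains a track in every column in which $Z_i$ does. By (\ref{c:forced}), the linkage contains a track of sign $\sigma_c$ in column $c$. By Lemma~\ref{l:basic}(i), it contains no port of the opposite sign there. So (\ref{c:signs}) holds.

\medskip
By (\ref{c:signs}) and Lemma~\ref{l:basic}(i), every port of $G$ in column $c$ with sign opposite to $\sigma_c$ belongs to $D$. Any other vertex can be joined to $Z'_1,Z'_2,Z'_3$ only by edges of the frame. These paths lie in distinct rows and are not adjacent to junctions, so such a vertex is not in $D$. Hence $G\sm D$ contains $P\cup Q$ and has no jump. By Lemma~\ref{l:ports}, the solution $P,Q$ is thin in $G\sm D$, and the test of $G\sm D$ succeeds.
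\end{proof}

Theorems~\ref{th:hard} and~\ref{th:easy} together answer Question~\ref{q1} positively, with $k=2$.

\section{Segments}
\label{sec:seg}

A \emph{grid intersection graph} is the intersection graph of a family of horizontal and vertical segments in which parallel segments are disjoint. These graphs are bipartite. They are intersection graphs of segments, and so they are 1-string graphs.

Drawings of graphs are in general position, and are encoded by the plane graph obtained by placing a vertex at each crossing. A path in a drawing is \emph{noncrossing} if no two of its edges cross. We need the following result.

\begin{theorem}[Kratochv\'\i l, Lubiw and Ne\v{s}et\v{r}il \cite{kln}]\label{th:kln}
Given a drawing of a cubic graph and two vertices $s,t$, it is NP-complete to decide whether a noncrossing path joins $s$ and $t$.
\end{theorem}

\begin{theorem}\label{th:seg}
For every $k\geq 2$, the $k$-linkage and $k$-flow problems are NP-complete for grid intersection graphs of maximum degree at most~4, even when the segments are given.
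\end{theorem}

\begin{proof}
It is enough to treat $k=2$, since we can add isolated edges with terminals at their ends. Take an instance of Theorem~\ref{th:kln}. In a small disk around $s$, replace $s$ by a tree with two vertices of degree~3 and one leaf, and call this leaf $s$. Do the same for $t$. The answer is unchanged. We obtain a drawing of a graph $N$ in which $s$ and $t$ have degree~1 and all other vertices have degree~3.

The plane graph that encodes this drawing has maximum degree at most~4. So we can compute in polynomial time an orthogonal grid drawing of it with the same embedding \cite{tamassia}. The edges of $N$ go straight through their crossings. By refining the grid and adding small rectangular detours, we may assume that no straight part of an edge contains more than one point that is a crossing or a vertex of $N$.

Scale the drawing by a large constant. Replace each edge of $N$ by two parallel polygonal lines, one on each side of it at distance~1, called its \emph{strands}. Around each vertex of degree~3, erase the strands inside a square of fixed size, and draw there a translate of the following six segments:
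\[
\begin{array}{lll}
V_1=\{0\}\times[-1,4], & V_2=\{4\}\times[0,3], & V_3=\{2\}\times[2,5],\\[1mm]
H_1=[2,5]\times\{2\}, & H_2=[0,3]\times\{4\}, & H_3=[-1,4]\times\{0\}.
\end{array}
\]
Here $V_i$ meets $H_j$ if and only if $i\neq j$, so these segments induce a \emph{hexagon}. Prolong $V_1$ downward, $H_1$ to the right, $V_3$ upward and $H_3$ to the left. Continue $V_2$ from $(4,3)$ to the right, and $H_2$ from $(3,4)$ upward. These six extensions create no new intersection, and they leave the figure in the counterclockwise order $V_1,H_1,V_2,H_2,V_3,H_3$.

Let $e_1,e_2,e_3$ be the edges at the vertex, in counterclockwise order. Because the cyclic orders agree, we can use disjoint orthogonal lines to join $V_i$ to the right strand of $e_i$ and $H_i$ to its left strand, as seen when leaving the vertex. Up to rotation, one fixed pattern serves for all vertices. From now on, these lines and the six segments are regarded as parts of the strands.

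Let $G$ be the intersection graph of the maximal straight segments of the strands. Each strand is an induced path of $G$, and the other edges of $G$ are of two kinds. There is a hexagon at each vertex of degree~3. At each crossing of two edges $e$ and $f$, one segment from each strand of $e$ is adjacent to one segment from each strand of $f$. No segment is involved in two of these configurations. So $G$ is a grid intersection graph of maximum degree at most~4.

Let $s_1,s_2$ be the end segments of the left and right strands as seen when leaving $s$. Let $t_1,t_2$ be those of the left and right strands as seen when arriving at $t$.

\begin{claim}\label{c:fwd}
If $N$ has a noncrossing path from $s$ to $t$, then $G$ has a linkage joining $s_1$ to $t_1$ and $s_2$ to $t_2$.
\end{claim}

Follow the path of $N$. Let $P$ be the union of the strands on our left, and $Q$ the union of those on our right. When we pass from $e_i$ to $e_j$, the path $P$ uses $V_iH_j$ and $Q$ uses $H_iV_j$. These two edges are anticomplete. As no two edges of the path cross, (\ref{c:fwd}) follows.

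\begin{claim}\label{c:back}
If $G$ has a linkage of two paths from $\{s_1,s_2\}$ to $\{t_1,t_2\}$, then $N$ has a noncrossing path from $s$ to $t$.
\end{claim}

We show that the two paths advance together. They start on the two strands of the edge at $s$. Suppose that they enter the two strands of an edge $e$ at the same end. Both must advance to the next crossing on $e$. There, each segment of the other edge is adjacent to both paths, and so belongs to neither. Hence both paths continue along $e$, and by repeating this argument they reach its other end.

If this end is $t$, both paths stop. Otherwise they arrive at $V_i$ and $H_i$ in a hexagon. Their next vertices are some $H_j$ and some $V_\ell$, with $j,\ell\neq i$. These two vertices are nonadjacent, so $j=\ell$. Each of the two remaining vertices of the hexagon is adjacent to both paths. So the paths enter the two strands of $e_j$.

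We obtain a walk from $s$ to $t$ in $N$ that repeats no edge. As $N$ has maximum degree~3, this walk is a path. If two of its edges crossed, the two paths of $G$ would touch at the crossing. So (\ref{c:back}) holds.

\medskip
By (\ref{c:fwd}) and (\ref{c:back}), the linkage instance and the flow instance are both equivalent to the instance we started from.
\end{proof}

\end{document}
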